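\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tY}{\tilde{Y}}
\newcommand{\tD}{\tilde{\Delta}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
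\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}

\title[Isotriviality under local good reduction]{Isotriviality and Kodaira dimension of families with local good reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Kebekus--Kov\'acs inequalities, Campana's isotriviality theorem and Popa's superadditivity of the Kodaira dimension do not require a smooth family. For fibers with a good minimal model, it is enough that, at each prime divisor of the base separately, the generic fiber is dominated by some variety with good reduction. If this needs a base change of ramification index $e$, the divisor is counted with weight $1-1/e$. We also show by an example that local smooth birational models need not come from a global one.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon X\to Y$ be a surjective morphism of smooth complex projective varieties, with connected fibers and relative dimension $n\geq1$. Write $K=\C(Y)$ and $F=X_{\bar K}$. Throughout, we assume that $F$ has a good minimal model. This holds if $F$ is of general type \cite{BCHM}. The variation $\Var(f)$ is the least transcendence degree over $\C$ of an algebraically closed subfield of $\bar K$ over which a birational model of $F$ is defined \cite{Vie83}. We measure the degeneration of $f$ one divisor at a time.

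\begin{definition}\label{D:chart}
A \emph{smooth chart} for $f$ consists of
\begin{enumerate}
\item a dominant, generically finite morphism $T\to Y$ from a smooth variety, not necessarily proper;
\item a smooth proper morphism of algebraic spaces $Z\to T$ with connected fibers of dimension $n$;
\item a dominant rational map $Z_{\C(T)}\dashrightarrow X_{\C(T)}$ over $\C(T)$.
\end{enumerate}
For a prime divisor $P\subset Y$, let $e(P)$ be the least ramification index of a prime divisor of $T$ dominating $P$, taken over all smooth charts. Put $e(P)=\infty$ if there is no such divisor. The \emph{birational discriminant} of $f$ is
\[
\Delta_f=\sum_P\Bigl(1-\frac1{e(P)}\Bigr)P .
\]
\end{definition}

The divisor $\Delta_f$ depends only on $Y$ and on the extension $\C(X)/K$. It is bounded above by the reduced discriminant of every model of $f$. The charts used at different divisors need not be related to each other.

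Fix a $\Q$-divisor $\Delta\geq\Delta_f$ such that $(Y,\Delta)$ is log smooth, meaning that $\Delta$ has coefficients in $[0,1]$ and simple normal crossing (SNC) support. Such a divisor exists after blowing up $Y$. We write $\kappa(Y,\Delta)$ for the Iitaka dimension of $K_Y+\Delta$. Our main result is

\begin{theorem}\label{T:main}
In this setting:
\begin{enumerate}
\item if $\kappa(Y,\Delta)\geq0$, then $\kappa(Y,\Delta)\geq\Var(f)$;
\item if $\kappa(Y,\Delta)=-\infty$, then $\dim Y>\Var(f)$;
\item for every reduced SNC divisor $D_X\subset f^{-1}(\lfloor\Delta\rfloor)$, possibly empty,
\[
\kappa(X,D_X)\leq\kappa(F)+\kappa(Y,\Delta).
\]
\end{enumerate}
\end{theorem}

Suppose that $\Delta$ is reduced and that $f$ itself is smooth over $Y\setminus\Delta$. Then (1) and (2) form the conjecture of Kebekus and Kov\'acs \cite{KK08}, whose case of maximal variation is Viehweg's hyperbolicity conjecture. Building on Viehweg and Zuo \cite{VZ02}, the latter was proved by Campana and P\u aun \cite{CP19} for canonically polarized fibers, and by Popa and Schnell \cite{PS17} for fibers with good minimal models. The Kebekus--Kov\'acs conjecture is due to Taji \cite{Taj16} for canonically polarized fibers, to Wei and Wu \cite{WW20} for fibers of general type, and to Taji \cite{Taj20} for fibers with good minimal models. Under the same smoothness hypothesis, (3) was conjectured by Popa \cite{Pop21} and proved by Campana \cite{Cam22}. A recent preprint \cite{OAI26} obtains it for log smooth morphisms with no assumption on minimal models.

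Fractional boundaries have been treated in two situations. Amerik and Campana \cite{AC18} allow multiple fibers with smooth reduction; see also the question at the end of \cite[\S8]{CP19}. Casalaina-Martin and Zhjeqi \cite{CMZ26} treat families of maximal variation over Deligne--Mumford stacks. In both situations a local cover of the base is a smooth chart, so the boundaries used there are at least $\Delta_f$.

All of these results start from a single family, although the variation and the Kodaira dimension are birational invariants. It is natural to ask whether they hold when bad reduction is defined for the function field, place by place, as it is in Shafarevich's conjecture for curves. Theorem \ref{T:main} answers this question. Even for charts birational to $X$, it cannot be reduced to the earlier results by gluing, because of the following example.

\begin{theorem}\label{T:example}
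There are a smooth curve $U$ and a threefold $N$ of general type over $\C(U)$ with the following properties.
\begin{enumerate}
\item Every point of $U$ has an \'etale neighborhood over which $N$ is birational to the generic fiber of a smooth proper algebraic space.
\item No such smooth proper model exists over $U$, or over any connected curve that is \'etale and surjective over $U$.
\end{enumerate}
\end{theorem}

\begin{remark}
Charts that are not birational give further information. Let $\cX\to\bP^1$ be a stable family of surfaces with smooth general fiber, whose fibers have only singularities of type $A_1$ and $\frac14(1,1)$. Given $P\in\bP^1$, take a sufficiently ample $H$ and the double cover defined by a general member of $|2(K_\cX+H)|$. It is the index one cover at each point of type $\frac14(1,1)$, so its fiber over $P$ has only $A_1$ points. These are resolved simultaneously after a base change of order two \cite{Art74}. Hence $e(P)\leq2$, regardless of the singular fibers that the cover acquires elsewhere. By Theorem \ref{T:main}, a non-isotrivial family of this kind has at least five singular fibers.
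\end{remark}

We derive Theorem \ref{T:main} along with the corresponding form of Campana's isotriviality conjecture. The terminology is recalled in \S\ref{SS:orbifold}.

\begin{theorem}\label{T:isotri}
If $\Var(f)>0$, then $(Y,\Delta)$ has a fibration of general type whose base has dimension at least $\Var(f)$. In particular, if $(Y,\Delta)$ is special, then $f$ is birationally isotrivial.
\end{theorem}

Theorems \ref{T:main} and \ref{T:isotri} rest on the next statement, which produces symmetric differentials that are regular on all charts at once.

\begin{theorem}\label{T:VZ}
Suppose $\Var(f)>0$. There are a field $\C\subset k\subset K$, algebraically closed in $K$, an integer $j\geq1$, and a finite-dimensional complex subspace $\Lambda\subset\Sym^j\Omega_{k/\C}$ such that:
\begin{enumerate}
\item $F$ is birational to a variety defined over $\bar k$;
\item $\Lambda$ spans a line over $k$, and $k$ is algebraic over the field generated by the ratios of nonzero elements of $\Lambda$;
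\item the elements of $\Lambda$ have at most logarithmic poles along every prime divisor on every smooth model of $k$;
\item the elements of $\Lambda$ pull back to regular sections of $\Sym^j\Omega_T$ on the base $T$ of every smooth chart.
\end{enumerate}
\end{theorem}

We call the sheaf generated by $\Lambda$ a \emph{universal Viehweg--Zuo sheaf}. That Viehweg--Zuo sheaves come from the moduli was discovered by Jabbusch and Kebekus \cite{JK11b}. From \cite[\S3.5, \S4]{WW20} we take two techniques: the cyclic cover is built on a family of maximal variation, and different models are compared through a common Hodge-theoretic direct summand. What is new is that the differentials are fixed before any smooth family is chosen, and their poles are then bounded at one valuation at a time.

\begin{remark}
The good minimal model is used only through Kawamata's theorem in the proof of Proposition \ref{P:construction}. Its existence for every non-uniruled variety is asserted in recent preprints, for example \cite{HL26}. We do not rely on them.
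\end{remark}

\subsection*{Structure of the paper}
Section \ref{S:fibrations} deduces Theorems \ref{T:isotri} and \ref{T:main} from Theorem \ref{T:VZ}. Section \ref{S:Higgs} contains the Hodge theory, and Section \ref{S:geometry} the families to which it is applied. Theorem \ref{T:VZ} is proved in Section \ref{S:VZ}, and Theorem \ref{T:example} in Section \ref{S:example}.

\section{Orbifold fibrations}\label{S:fibrations}

\subsection{Neat models and orbifold bases}\label{SS:orbifold}
We follow \cite{Cam11}; see also \cite[\S3]{Cam22}. A \emph{fibration} of $(Y,\Delta)$ is given by a field $\C\subset k\subset K$ that is algebraically closed in $K$.

\begin{definition}
A \emph{neat model} of the fibration consists of a birational morphism $\rho\colon\tY\to Y$ and a morphism $\varphi\colon\tY\to M$ of smooth projective varieties, with $\C(M)=k$, subject to the following conditions. Here $\tD$ is the strict transform of $\Delta$ plus the reduced exceptional divisor of $\rho$.
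\begin{enumerate}
\item There is an SNC divisor $\Sigma\subset M$ such that $\varphi$ is smooth over $M\setminus\Sigma$, the vertical components of $\tD$ lie over $\Sigma$, and $\varphi^{-1}\Sigma\cup\Supp\tD$ is SNC.
\item Every prime divisor whose image in $M$ has codimension at least two is $\rho$-exceptional.
\end{enumerate}
\end{definition}

Neat models exist by flattening and resolution. Since $(Y,\Delta)$ is log canonical, $\kappa(\tY,\tD)=\kappa(Y,\Delta)$. Write the coefficient of a prime divisor $P$ in $\tD$ as $1-1/\mu(P)$, with $\mu(P)\in[1,\infty]$. For a prime divisor $Q\subset M$, put
\[
\mu(Q)=\min_{\varphi(P)=Q}\ \ord_P(\varphi^*Q)\,\mu(P),\qquad
\Delta_M=\sum_Q\Bigl(1-\frac1{\mu(Q)}\Bigr)Q .
\]
The fibration is \emph{of general type} if $\dim M>0$ and $K_M+\Delta_M$ is big. The pair $(Y,\Delta)$ is \emph{special} if it has no fibration of general type.

\begin{theorem}[{\cite[Th\'eor\`eme 6.3]{Cam11}}]\label{T:Campana}
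If the fibration is of general type, then
\begin{equation}\label{E:additivity}
\kappa(Y,\Delta)=\kappa_0+\dim M,
\end{equation}
where $\kappa_0$ is the Iitaka dimension of $K_{\tY}+\tD$ on the generic fiber of $\varphi$.
\end{theorem}

Let $(M,\Delta')$ be log smooth, with $\Delta'=\sum(1-1/b_Q)Q$ and each $b_Q$ a positive integer or $\infty$. Its orbifold cotangent bundle $\Omega(M,\Delta')$ lives on an adapted Kawamata cover $\nu\colon M'\to M$. Over the generic point of $Q=\{z_1=0\}$ it is generated by $z_1^{1/b_Q}dz_1/z_1,\,dz_2,\dots,dz_{\dim M}$.

\begin{theorem}[{\cite[Theorem 7.11]{CP19}; see also \cite[Theorem 5.2]{Taj16}}]\label{T:CP}
If there is a nonzero map $\nu^*\cA\to\Omega(M,\Delta')^{\otimes j}$ with $\cA$ a big line bundle on $M$, then $K_M+\Delta'$ is big.
\end{theorem}

\subsection{From the universal Viehweg--Zuo sheaf to the main theorems}
If $\Var(f)>0$, fix $k$ and $\Lambda$ as in Theorem \ref{T:VZ}, and a neat model $\varphi\colon\tY\to M$ for $k$. Then $\dim M\geq\Var(f)$ by Theorem \ref{T:VZ}(1). If $\Var(f)=0$, take $k=\C$, $\tY=Y$ and $M$ a point. In that case \eqref{E:additivity} and Theorem \ref{T:VZ}(1) hold trivially.

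\begin{proof}[Proof of Theorem \ref{T:isotri}]
As in \cite{JK11a,Taj16}, we show that $\Lambda$ consists of orbifold differentials on $M$. Let $Q=\{z_1=0\}$ be a prime divisor of $M$, and write $\lambda\in\Lambda$ in \'etale coordinates at its generic point:
\[
\lambda=\sum_I c_I\,(dz_1/z_1)^{i_1}dz_2^{i_2}\cdots dz_{\dim M}^{i_{\dim M}} .
\]
If $\mu(Q)=\infty$, put $b_Q=\infty$. Theorem \ref{T:VZ}(3) gives $\ord_Qc_I\geq0$.

Otherwise, choose $P$ attaining the minimum in the definition of $\mu(Q)$. Its coefficient in $\tD$ is less than one. So $P$ is the strict transform of a divisor of $Y$, and $e(P)\leq\mu(P)$. Put
\[
b_Q=\ord_P(\varphi^*Q)\,e(P)\leq\mu(Q).
\]
There is a smooth chart with a prime divisor $P_T\subset T$ that dominates $Q$ and along which $z_1$ vanishes to order $b_Q$. Let $t$ be a local equation of $P_T$. At the generic point of $P_T$ we have $t\,dz_1/z_1\equiv b_Q\,dt$ modulo $t$, and $z_2,\dots,z_{\dim M}$ are algebraically independent on $P_T$. Hence $t\,dz_1/z_1,dz_2,\dots,dz_{\dim M}$ are part of a basis of $\Omega_T$ there. By Theorem \ref{T:VZ}(4), every $c_It^{-i_1}$ is regular, that is, $\ord_Qc_I\geq i_1/b_Q$.

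Set $\Delta'=\sum(1-1/b_Q)Q\leq\Delta_M$. We have shown that $\nu^*\Lambda$ consists of sections of $\Sym^j\Omega(M,\Delta')$. Let $\cA$ be the reflexive hull of the $\cO_M$-module generated by $\Lambda$. By Theorem \ref{T:VZ}(2), it is a big line bundle. Theorem \ref{T:CP} shows that $K_M+\Delta'$ is big, and hence so is $K_M+\Delta_M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Formula \eqref{E:additivity} now holds, and (1) follows from it. If $\Var(f)=\dim Y$, then $\varphi$ is birational and $\kappa_0=0$. This gives (2).

For (3) we adapt the plan of \cite{Cam22}, using that $f$ is birationally isotrivial along the fibers of $\varphi$. Choose a finite extension $k'/k$, a smooth projective $k'$-variety $F'$, and a finite Galois extension $K'/K$ containing $k'$, such that $X_{K'}$ is birational to $F'_{K'}$. Let $m$ be sufficiently divisible, and let $\phi_1,\dots,\phi_h$ be a $k'$-basis of $H^0(F',\omega_{F'}^m)$. The divisor $D_X$ is vertical, so each $\sigma\in H^0(X,m(K_X+D_X))$ can be written as
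\[
\sigma=\sum_i\phi_i\otimes\tau_i,\qquad\tau_i\in(\det\Omega_{K'/\C})^{\otimes m}.
\]

Let $P\subset\tY$ be a prime divisor dominating $M$, with coefficient $\delta$ in $\tD$. Let $\epsilon$ generate $\omega_{\tY}$ along $P$, and let $v$ be a $\Q$-valued extension of $\ord_P$ to $K'$. We claim that
\begin{equation}\label{E:poles}
v(\tau_i/\epsilon^m)\geq-m\delta .
\end{equation}
Choose a smooth variety $T'\to\tY$, with function field finite over $K'$, and a prime divisor $P'\subset T'$ inducing a multiple of $v$. The valuation $v$ is trivial on $k$, hence on $k'$. After shrinking $T'$ around the generic point of $P'$, the variety $F'$ therefore gives a smooth projective family $\cF\to T'$, and the $\phi_i$ are linearly independent on each of its fibers.

Suppose $\delta=1$. The pullback of $\sigma$ to $\cF$ has at most logarithmic poles over $P'$, so each $\tau_i$ is a section of $\omega_{T'}(P')^{m}$ along $P'$. Since $\omega_{T'}(P')$ is the pullback of $\omega_{\tY}(P)$ there, \eqref{E:poles} follows.

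Suppose $\delta<1$. Choose a smooth chart $Z\to T$ and a divisor $P_T\subset T$ of ramification index $e=e(P)$ over $P$. Passing to a compositum of valued fields, we may assume that $T'$ maps to $T$, with $P'$ dominating $P_T$. Shrink $T$ so that its image avoids $\lfloor\Delta\rfloor$ and $\omega_T$ has a generator $\epsilon_T$. Then $\sigma$ pulls back to a regular pluricanonical form $\sigma_Z\otimes\epsilon_T^m$ on $Z$, and $t\mapsto\int_{Z_t}|\sigma_Z|^{2/m}$ is continuous on $T$. Put $c_i=\tau_i/\epsilon_T^m$. For general $t'\in T'$ with image $t\in T$,
\[
\int_{Z_t}|\sigma_Z|^{2/m}=\deg(Z_t\dashrightarrow\cF_{t'})\int_{\cF_{t'}}\Bigl|\sum_ic_i(t')\phi_i\Bigr|^{2/m}.
\]
By homogeneity and the independence of the $\phi_i$, the last integral is at least a positive constant times $\max_i|c_i(t')|^{2/m}$, locally uniformly on $T'$. So the $c_i$ are locally bounded, hence regular. As $v(\epsilon/\epsilon_T)=1-1/e\leq\delta$, we obtain \eqref{E:poles} again.

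We may assume that some $\sigma$ is nonzero. Let $S$ be the complex span of all the $\tau_i$, as $\sigma$ varies, and fix $0\neq\tau_0\in S$. By \eqref{E:poles}, the norm $\Nm_{K'/K}(\tau)$ of any $\tau\in S$ is a section of $m[K':K](K_{\tY}+\tD)$ on the generic fiber of $\varphi$. Thus $\kappa_0\geq0$, and the ratios of these norms generate a field $k_1$ of transcendence degree at most $\kappa_0$ over $k$. The characteristic polynomial of $\tau/\tau_0$ takes the value $\Nm(c\tau_0-\tau)/\Nm(\tau_0)\in k_1$ at each $c\in\C$. By interpolation its coefficients lie in $k_1$, so $\tau/\tau_0$ is algebraic over $k_1$.

Every ratio of sections of $m(K_X+D_X)$ lies in the field generated over $k'$ by the $\phi_i/\phi_1$ and the $\tau/\tau_0$. The transcendence degree of that field over $\C$ is at most
\[
\dim M+\kappa(F)+\kappa_0=\kappa(F)+\kappa(Y,\Delta).\qedhere
\]
\end{proof}

\section{Construction of Higgs sheaves}\label{S:Higgs}

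\subsection{Canonical extensions}\label{SS:canonical}
Let $D$ be an SNC divisor on a smooth variety $B$. Let $\bV$ be a polarizable variation of Hodge structure of weight $d$ on $B\setminus D$, with unipotent local monodromy. By \cite{Sch73}, the Hodge filtration extends to a filtration of Deligne's canonical extension by subbundles. Write $E^q(\bV)$ for its graded piece $\Gr^{d-q}$, and
\[
\theta\colon E^q(\bV)\to E^{q+1}(\bV)\otimes\Omega_B(\log D)
\]
for the Higgs field. Since $\theta\wedge\theta=0$, the iterate $\theta^q$ takes values in symmetric tensors. The pair $(E,\theta)$ is functorial in $\bV$ and commutes with pullback by morphisms of SNC pairs. In particular, it preserves direct summands.

\begin{theorem}[{\cite{Zuo00}, \cite[Theorem 4.8]{PW16}}]\label{T:Zuo}
If $B$ is projective, the dual of $\cK^q=\ker(\theta|_{E^q(\bV)})$ is weakly positive.
\end{theorem}

We use this only when $\cK^q$ is locally free. It then says that, for every ample $H$ and every integer $a>0$, the bundle $\Sym^{ab}(\cK^q)^\vee\otimes H^b$ is generically globally generated for some $b>0$.

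Let $P'$ be a smooth divisor on a smooth variety $T'$. A projective morphism $p\colon V\to T'$ with connected fibers is \emph{semistable} along $P'$ if it is smooth over $T'\setminus P'$ and is locally the product of $x_1\cdots x_i=t$ with a smooth morphism, where $P'=\{t=0\}$. If $d$ is the relative dimension, then $R^dp_*\Q$ has unipotent monodromy around $P'$, and
\begin{equation}\label{E:Steenbrink}
E_V^q:=E^q(R^dp_*\Q)=R^qp_*\Omega^{d-q}_{V/T'}(\log p^{-1}P')
\end{equation}
by \cite{Ste76}. Over $T'\setminus P'$, the Higgs field is the connecting homomorphism of
\begin{equation}\label{E:Koszul}
0\to p^*\Omega_{T'}\otimes\Omega^{d-q-1}_{V/T'}\to
\Omega^{d-q}_V\big/\bigl(p^*\Omega^2_{T'}\wedge\Omega_V^{d-q-2}\bigr)\to\Omega^{d-q}_{V/T'}\to0 ;
\end{equation}
see \cite[\S1.4]{Kat72}.

\subsection{Higgs sheaves from a root of a pluricanonical form}
The following lemma is a local form of the construction of Viehweg and Zuo \cite{VZ02}. Its conclusion involves $\pi^*\Omega_T$, which is smaller than $\Omega_{T'}$. A ramified base change therefore loses no information.

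\begin{lemma}\label{L:local}
Let $\pi\colon T'\to T$ be a dominant, generically finite morphism of smooth varieties. Let $Z\to T$ be a smooth proper algebraic space with connected fibers of dimension $d$, and let $g\colon Z'\to T'$ be its base change. Let $p\colon V\to T'$ be semistable, and $\psi\colon V\to Z'$ a generically finite surjective $T'$-morphism. Suppose that $\omega$ is a rational section of $\omega_{V/T'}$ and that $\omega^m$ is the pullback of some $\sigma\in H^0(Z',\omega_{Z'/T'}^m)$. Then
\[
\theta^q(\omega)\in H^0\bigl(T',E^q_V\otimes\pi^*\Sym^q\Omega_T\bigr)\qquad\text{for all }q\geq0 .
\]
\end{lemma}

\begin{proof}
Put $\cL=\omega_{Z'/T'}$. The map $\psi^*\cL\to\omega_{V/T'}$ is generically an isomorphism, so $\omega$ is the image of a rational section $\zeta$ of $\psi^*\cL$. Since $\zeta^m=\psi^*\sigma$ and $V$ is normal, $\zeta$ is regular. Pulling back relative forms and multiplying by $\zeta$ gives, by \eqref{E:Steenbrink}, maps on all of $T'$:
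\[
\chi_q\colon G^q:=R^qg_*\bigl(\Omega^{d-q}_{Z'/T'}\otimes\cL^{-1}\bigr)\longrightarrow E^q_V .
\]
Here $G^0=\cO_{T'}$ and $\chi_0(1)=\omega$.

Take the sequence \eqref{E:Koszul} of the smooth morphism $Z\to T$, pull it back to $Z'$, and twist it by $\cL^{-1}$. Its connecting homomorphism is a map $\vartheta\colon G^q\to G^{q+1}\otimes\pi^*\Omega_T$, again defined on all of $T'$. Where $p$ is smooth, pullback of forms along $V\to Z$ and multiplication by $\zeta$ send this sequence to the sequence \eqref{E:Koszul} of $p$. Hence $\theta\circ\chi_q=(\chi_{q+1}\otimes d\pi)\circ\vartheta$ on a dense open set. It follows that the rational section $\theta^q(\omega)$ agrees with the regular section $(\chi_q\otimes1)(\vartheta^q(1))$ of $E_V^q\otimes\pi^*\Omega_T^{\otimes q}$.
\end{proof}

\section{Geometric construction}\label{S:geometry}

\subsection{A family of maximal variation and its cyclic cover}
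Following \cite[\S2]{VZ03}, we call a projective morphism $X^\sharp\to B$ to a smooth variety \emph{mild} if it has the following two properties. It is flat and Gorenstein with reduced fibers. For every dominant $B_1\to B$ such that $B_1$ has rational Gorenstein singularities, $X^\sharp\times_BB_1$ is normal with rational singularities.

Mildness is preserved by fiber products and by dominant base change to a smooth variety. The total space of a mild morphism has canonical singularities. By \cite[Theorem 0.3 and \S6]{AK00}, a surjective morphism of projective varieties with geometrically integral generic fiber has a mild birational model after an alteration of the base.

\begin{prop}\label{P:construction}
Suppose $\Var(f)>0$. There are a smooth projective variety $B$ of dimension $\Var(f)$, an embedding $\C(B)\subset\bar K$, an SNC divisor $D\subset B$, a big line bundle $A$ on $B$, integers $m,r\geq1$, and the following data.
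\begin{enumerate}
\item A mild morphism $X^\sharp\to B$ such that $X^\sharp_{\bar K}$ is birational to $F$. We write $X^r\to B$ for its $r$-th fiber power, and $d=nr$.
\item A nonzero section $s\in H^0(X^r,\omega^m_{X^r/B}\otimes A^{-m})$.
\item A smooth projective morphism $h\colon W\to B\setminus D$ with connected fibers, a dominant generically finite $B$-morphism $W\to X^r$, and a rational section $u$ of $h_*\omega_{W/B}\otimes A^{-1}$ such that $u^m$ is the pullback of $s$.
\end{enumerate}
Moreover, $\bV=R^dh_*\Q$ has unipotent local monodromy, and each $\cK^q$ is a subbundle of $E^q:=E^q(\bV)$.
\end{prop}

\begin{proof}
Let $L\subset\bar K$ be an algebraically closed field of transcendence degree $\Var(f)$ over which a birational model of $F$ is defined. Spreading out this model and applying \cite{AK00}, we obtain a mild morphism $f^\sharp\colon X^\sharp\to B$ as in (1), with $L=\overline{\C(B)}$. It has maximal variation because the transcendence degree of $L$ is minimal. Its geometric generic fiber has a good minimal model, since this property is unaffected by extensions of algebraically closed fields.

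By Kawamata's theorem \cite[Theorem 1.1]{Kaw85}, applied to a resolution of $X^\sharp$, the sheaf $\cE=f^\sharp_*\omega^m_{X^\sharp/B}$ has big determinant for some $m$. Let $A$ be ample, and choose $a$ with $A^m\subset(\det\cE)^a$. Put $r=a\cdot\operatorname{rank}\cE$. On the open set where $\cE$ is locally free, Viehweg's fiber product trick \cite{Vie83} gives
\[
A^m\subset(\det\cE)^a\subset\cE^{\otimes r}=(f^\sharp)^r_*\,\omega^m_{X^r/B}.
\]
The complement of this set has codimension at least two, and $X^r$ is normal and flat over $B$. So the resulting section extends to a section $s$ as in (2).

Trivialize $A$ at the generic point. Take an irreducible component of the cover of $X^r_L$ given by an $m$-th root of $s$, and resolve it. On the resolution this root is a rational $d$-form whose $m$-th power is regular, so it is regular. These objects are defined over a finite extension of $\C(B)$ in $L$. After an alteration of $B$ we get (3).

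A further alteration makes the monodromy of $\bV$ trivial modulo $3$, so its quasi-unipotent local monodromies become unipotent. Finally, each $\cK^q$ defines a rational section of a Grassmann bundle of $E^q$. Blow up $B$ to resolve these sections, and enlarge $D$ to an SNC divisor. Since $E$ commutes with pullback, the kernels become subbundles. All of these base changes preserve (1), (2), (3) and the bigness of $A$.
\end{proof}

\subsection{A common semistable model}
Let $T'$ be a smooth variety and $P'\subset T'$ a prime divisor. To \emph{refine} $(T',P')$ means to take the normalization of $T'$ in a finite extension of $\C(T')$, to choose a prime divisor over $P'$, and to pass to a smooth neighborhood of its generic point. A rational section of a vector bundle is regular along $P'$ if and only if its pullback to a refinement is regular.

\begin{lemma}\label{L:common}
Let $\beta\colon T'\to B$ be dominant. After refining $(T',P')$, there is a semistable $p\colon V\to T'$ with a generically finite surjective morphism $V\to W\times_BT'$ over $T'\setminus P'$. For any such $V$, the Higgs bundle $\beta^*E$ is a direct summand of $E_V$.

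Suppose in addition that $Z'\to T'$ is a smooth proper algebraic space with connected fibers of dimension $d$, with a dominant rational $T'$-map $Z'\dashrightarrow X^r\times_BT'$. Then $V$ can be chosen with a generically finite surjective $T'$-morphism $V\to Z'$, such that the two resulting rational maps from $V$ to $X^r\times_BT'$ agree.
\end{lemma}

\begin{proof}
The function fields of the geometric generic fibers of $W\times_BT'$ and $Z'$ are finite over that of $X^r\times_BT'$. Choose a compositum; if $Z'$ is not given, take the first field. It is defined after a refinement. By Chow's lemma for algebraic spaces and resolution, it has a smooth model that is projective over $T'$, maps to $Z'$, and maps to $W\times_BT'$ over the generic point of $T'$. Now apply semistable reduction in codimension one \cite[Proposition 6.1]{Vie83}. Then shrink $T'$ so that $\beta^{-1}D\subset P'$ and the morphism to $W\times_BT'$ is defined over $T'\setminus P'$.

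The pullback map $\beta^*\bV\to R^dp_*\Q$ is split by the normalized trace, which is a morphism of variations of Hodge structure. The assertion on $\beta^*E$ follows from \S\ref{SS:canonical}.
\end{proof}

\section{Construction of the universal Viehweg--Zuo sheaf}\label{S:VZ}

\subsection{Differentials on the base of maximal variation}
We keep the data of Proposition \ref{P:construction}. For $q\geq0$, put $u_q=\theta^q(u)$. It is a rational section of $E^q\otimes A^{-1}\otimes\Sym^q\Omega_B(\log D)$.

We say that two morphisms of smooth varieties $\beta\colon T'\to B$ and $\pi\colon T'\to T$ form an \emph{admissible pair} if both are dominant, $\pi$ is generically finite, and the following holds: there is a smooth proper algebraic space $Z\to T$, with connected fibers of dimension $n$, and a dominant rational $T'$-map
\[
Z\times_TT'\dashrightarrow X^\sharp\times_BT' .
\]
Since $\pi^*\Omega_T=\Omega_{T'}$ generically, we may then regard $\beta^*u_q$ as a rational section of $\beta^*(E^q\otimes A^{-1})\otimes\pi^*\Sym^q\Omega_T$.

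\begin{prop}\label{P:regular}
\begin{enumerate}
\item Each $u_q$ is regular on $B$.
\item For every admissible pair, $\beta^*u_q$ is a regular section of $\beta^*(E^q\otimes A^{-1})\otimes\pi^*\Sym^q\Omega_T$.
\end{enumerate}
\end{prop}

\begin{proof}
In (1) take $T'=B$ and $\beta$ the identity. In both parts it is enough to check regularity along each prime divisor $P'\subset T'$, and we may refine $(T',P')$. So we can trivialize $\beta^*A$ and $\omega_{T'}$, and choose $V$ as in Lemma \ref{L:common}. In (2) we apply that lemma to $Z'=Z^r\times_TT'$, where $Z^r$ is the $r$-th fiber power of $Z\to T$. As $\beta^*E$ is a direct summand of $E_V$, regularity can be checked in $E_V$.

Let $\omega$ be the pullback of $u$ to $V$. The pullback of $s$ is a pluricanonical form on $X^r\times_BT'$, which has canonical singularities and is proper over $T'$. It therefore stays regular under every dominant rational $T'$-map from a smooth algebraic space of the same dimension.

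Applied to $V$, this shows that $\omega^m$ is regular. Hence $\omega$ is a section of $p_*\omega_{V/T'}=E^0_V$. So $u_0$ is regular, and (1) follows by applying $\theta$.

Applied to $Z'$, it gives a section $\sigma\in H^0(Z',\omega^m_{Z'/T'})$ whose pullback to $V$ is $\omega^m$. Now (2) follows from Lemma \ref{L:local} for the family $Z^r\to T$.
\end{proof}

\begin{prop}\label{P:eta}
Let $H$ be very ample on $B$. There are an integer $i\geq1$ and a nonzero section
\[
\eta\in H^0\bigl(B,\Sym^i\Omega_B(\log D)\otimes H^{-1}\bigr)
\]
such that $\beta^*\eta$ is a regular section of $\pi^*\Sym^i\Omega_T\otimes\beta^*H^{-1}$ for every admissible pair.
\end{prop}

\begin{proof}
Let $\ell$ be the largest integer with $u_\ell\neq0$, and put $\cK=\cK^\ell$. Since $u_{\ell+1}=0$, the section $u_\ell$ lies in $\cK\otimes A^{-1}\otimes\Sym^\ell\Omega_B(\log D)$.

Choose $a$ such that $A^a\otimes H^{-2}$ has a nonzero section. By Theorem \ref{T:Zuo}, the bundle $\Sym^{ab}\cK^\vee\otimes H^b$ is generically globally generated for some $b\geq1$. Hence so is
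\[
\Sym^{ab}\cK^\vee\otimes A^{ab}\otimes H^{-1}.
\]
The power $u_\ell^{ab}$ is a nonzero section of $\Sym^{ab}\cK\otimes A^{-ab}\otimes\Sym^{ab\ell}\Omega_B(\log D)$. So there is a global section $\xi$ of the displayed bundle with $\eta=\langle\xi,u_\ell^{ab}\rangle\neq0$. Put $i=ab\ell$. As $\dim B>0$, the bundle $H^{-1}$ has no nonzero section, and thus $i\geq1$.

For an admissible pair, $\beta^*\cK$ is a subbundle of $\beta^*E^\ell$. By Proposition \ref{P:regular}(2), $\beta^*u_\ell$ is therefore a regular section of $\beta^*(\cK\otimes A^{-1})\otimes\pi^*\Sym^\ell\Omega_T$. Pairing its power with $\beta^*\xi$ proves the last assertion.
\end{proof}

\subsection{Descent of the differentials}

\begin{proof}[Proof of Theorem \ref{T:VZ}]
Choose a finite Galois extension $K'/K$ in $\bar K$, with group $G$, such that $\C(B)\subset K'$ and $X^\sharp_{K'}$ is birational to $X_{K'}$. Each $\gamma\in G$ restricts to an embedding $\iota_\gamma\colon\C(B)\to K'$. Since $X_{K'}$ is defined over $K$,
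\begin{equation}\label{E:conjugates}
X^\sharp_{\C(B)}\otimes_{\iota_\gamma}K'\ \text{ is birational to }X_{K'}\text{ for every }\gamma\in G.
\end{equation}
Let $k'$ be the algebraic closure in $K'$ of the compositum of the fields $\iota_\gamma\C(B)$. It is stable under $G$. Put $k=(k')^G=k'\cap K$. Then $k'/k$ is finite Galois, $k$ is algebraically closed in $K$, and (1) holds.

For $c\in H^0(B,H)$ define
\[
\lambda_c=\prod_{\gamma\in G}\iota_\gamma(c\,\eta)\in\Sym^j\Omega_{k'/\C},\qquad j=i\,|G| .
\]
This element is $G$-invariant, so it lies in $\Sym^j\Omega_{k/\C}$. It is nonzero if $c\neq0$. Let $\Lambda$ be the complex span of the $\lambda_c$. It is finite-dimensional, as $c\mapsto\lambda_c$ is a polynomial map.

Fix $c_0\neq0$. Then $\lambda_c=\Nm_{K'/K}(c/c_0)\,\lambda_{c_0}$, so $\Lambda$ spans a line over $k$. The characteristic polynomial of $c/c_0$ takes the value $\lambda_{ac_0-c}/\lambda_{c_0}$ at each $a\in\C$. Hence all conjugates of $c/c_0$ are algebraic over the field generated by the ratios of elements of $\Lambda$. The functions $c/c_0$ generate $\C(B)$, so (2) follows.

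Let $Q$ be a prime divisor on a smooth model $M$ of $k$. Take a divisor $Q'$ over it on the normalization of $M$ in $k'$. Let $M'$ be a smooth neighborhood of the generic point of $Q'$ on which each $\iota_\gamma$ defines a morphism to $B$, with the preimage of $D$ contained in $Q'$. Every factor of $\lambda_c$ is then a section of $\Sym^i\Omega_{M'}(\log Q')$. Along $Q'$, the bundle $\Omega_{M'}(\log Q')$ is the pullback of $\Omega_M(\log Q)$. This proves (3).

Finally, let $Z\to T$ be a smooth chart and $P_T\subset T$ a prime divisor. Normalize $T$ in a compositum of $\C(T)$ and $K'$ over $K$. Let $\pi\colon T'\to T$ be a smooth neighborhood of the generic point of a divisor over $P_T$, on which each $\iota_\gamma$ defines a morphism $\beta_\gamma\colon T'\to B$. By \eqref{E:conjugates}, every pair $(\beta_\gamma,\pi)$ is admissible. By Proposition \ref{P:eta}, every factor of $\lambda_c$ is a regular section of $\pi^*\Sym^i\Omega_T$. So $\lambda_c$ is regular along $P_T$, which proves (4).
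\end{proof}

\section{Construction of local models that do not glue}\label{S:example}

\subsection{The family and its local models}
Put $u=w^2-t$, and consider the family of affine threefolds
\begin{equation}\label{E:example}
xy+z^2=(1-w)\,u^2
\end{equation}
over the $t$-line. Regard the right-hand side as a binary sextic with a simple zero at $w=\infty$. Then \eqref{E:example} compactifies to a bundle of quadric surfaces $S\to\bP^1_w\times\mathbb A^1_t$. The projective morphism $S\to\mathbb A^1_t$ is smooth exactly outside the curve $\Gamma=\{x=y=z=u=0\}$.

Over a Zariski open set $U\subset\mathbb A^1$ containing $0$ and $1$, choose a finite $U$-morphism $S_U\to\bP^3\times U$. Let $C$ be a curve of genus two, and let $C^3\to\bP^3$ be a finite morphism, composed with a general automorphism of $\bP^3$. Put
\[
\cX=S_U\times_{\bP^3}C^3 .
\]
Apply Kleiman's transversality theorem to the fibers over $0$ and $1$, and shrink $U$, keeping these two points. Then $\cX\to S_U$ is \'etale over $\Gamma$, and $\cX\to U$ is smooth outside the preimage $\Gamma'$ of $\Gamma$. The fibers are normal, and they are connected by \cite{FH79}. The generic fiber $N$ is finite over $C^3$, so it is of general type. Its geometric singular points are nodes, lying over $w=\pm\sqrt t$.

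\begin{proof}[Proof of Theorem \ref{T:example}(1)]
Over $t\neq0$, blow up $\Gamma'$. Near $\Gamma$, the functions $x,y,z,u$ are relative coordinates on the ambient space. The blow-up of \eqref{E:example} is covered by the $u$-chart $x'y'+z'^2=1-w$, the $x$-chart $y'+z'^2=(1-w)u'^2$, and the symmetric $y$-chart. All three are smooth over the $t$-line.

After an \'etale base change around $t=0$, the function $1-w$ has a square root on $\Gamma'$. Hence it has a square root $\alpha$ on an \'etale neighborhood of $\Gamma'$ that is an isomorphism over $\Gamma'$. There the equation reads
\begin{equation}\label{E:factor}
xy=(\alpha u-z)(\alpha u+z).
\end{equation}
Blow up the ideal $(x,\alpha u-z)$. One chart is given by $\alpha u-z=\lambda x$ and $y=\lambda(\alpha u+z)$, with \'etale coordinates $x,\lambda,w,t$. The other is given by $x=\mu(\alpha u-z)$ and $\alpha u+z=\mu y$, with \'etale coordinates $y,\mu,w,t$. So the blow-up is smooth over the base. It is an isomorphism away from $\Gamma'$, and it glues with the complement of $\Gamma'$ to a smooth proper algebraic space.
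\end{proof}

\subsection{The obstruction to a global model}

\begin{proof}[Proof of Theorem \ref{T:example}(2)]
Let $U'\to U$ be \'etale and surjective, with $U'$ connected. Suppose that $Z\to U'$ is smooth and proper, with generic fiber birational to $N_{\C(U')}$. This birational map is a morphism, because its source is smooth and $N$ is finite over a subvariety of an abelian variety.

We first use a point over $t=0$. By the negativity lemma, the exceptional prime divisors on the geometric generic fiber of $Z$ have linearly independent classes in $H^2$. Inertia acts trivially on $H^2$, as $Z$ is smooth and proper, so it fixes each of these divisors. But it sends $\sqrt t$ to $-\sqrt t$, so it moves every node of $N$. Therefore \emph{no divisor is contracted to a node}.

We next use a point over $t=1$, and work over $\Bbbk=\C((t-1))$. Choose a node $o\in N(\Bbbk)$ at which $w$ is the square root of $t$ congruent to $1$. Its maximal ideal is $\mathfrak m=(x,y,z,u)$. The element $1-w(o)$ is a uniformizer of $\Bbbk$, hence not a square. Let $v$ be the valuation given by the exceptional divisor of the blow-up of $o$, so that $v(\mathfrak m)=1$. This divisor is a smooth quadric surface. Thus $\Bbbk$ is algebraically closed in the residue field of $v$, and $1-w$ is not a square in that field.

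Let $R$ be the henselian local ring of $Z_{\Bbbk}$ at the center of $v$. It maps to the henselization of the valuation ring of $v$. Put $R'=R[\alpha]/(\alpha^2-1+w)$. By the previous paragraph, $R'$ is a regular local ring, and $v$ extends to it with the same value group. The extension is invariant under the involution $\alpha\mapsto-\alpha$.

Since $R'$ is factorial, \eqref{E:factor} gives elements $a,b,c,d\in R'$, with $c$ and $d$ coprime, such that
\[
x=ac,\qquad y=bd,\qquad \alpha u-z=ad,\qquad \alpha u+z=bc .
\]
A common prime factor of $a$ and $b$ would define a divisor contracted to $o$, so $a$ and $b$ are coprime too. The involution exchanges the ideals
\[
(x,\alpha u-z)=a\cdot(c,d)\qquad\text{and}\qquad(x,\alpha u+z)=c\cdot(a,b).
\]
Dividing each by its greatest common divisor, we see that it exchanges $(a,b)$ and $(c,d)$. These two ideals therefore have the same valuation. Their product is $\mathfrak mR'$, so $v(\mathfrak m)$ is even. This contradicts $v(\mathfrak m)=1$.
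\end{proof}

\end{document}
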